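\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\hw}{\mathrm{hw}}
\newcommand{\lt}{\mathrm{lt}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\ii}{\mathbf{i}}

\title{Ideal Fillings and Toeplitz Elements\\ for Arbitrary Reductive Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

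\maketitle

\begin{abstract}
Let $G$ be a connected reductive group. We tropicalise the totally non-negative part of the centraliser of a principal nilpotent element, which for $GL_n$ consists of unipotent Toeplitz matrices. If such an element over the field of Puiseux series is factorised into simple root subgroups, then the valuations of the inverted parameters satisfy $\mu_{\alpha+\beta}=\max\{\mu_\alpha,\mu_\beta\}$ and do not depend on the reduced expression. Every solution of these relations occurs. This extends the type $A$ results of Judd and L\"udenbach on ideal fillings to all Lie types and all parabolic subgroups.

We also determine the leading coefficients: they are the parameters of real Toeplitz elements of a chain of Levi subgroups. As a consequence we obtain an explicit description of the tropical critical point of the superpotential of every flag variety, together with uniform bounds for real Toeplitz elements.
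\end{abstract}

\tableofcontents

\section{Introduction}

A basis of an irreducible representation of a reductive group can be labelled by the lattice points of a polytope. Berenstein and Kazhdan \cite{BK} showed that the inequalities defining such polytopes come from tropicalising a single function. The same function is the superpotential in Rietsch's mirror to the flag variety \cite{Rie08}, where the objects of interest are its critical points. The two viewpoints meet over the field of Puiseux series: the valuation of a positive critical point singles out a point of the polytope, the tropical critical point.

In type $A$ this point is well understood. Judd \cite{Judd} described it by an ideal filling, a triangular array with $n_{ij}=\max\{n_{i+1,j},n_{i,j-1}\}$. L\"udenbach \cite{Lud22} then proved that ideal fillings are exactly the valuations of the inverted parameters of totally positive Toeplitz matrices in $GL_n$, for any reduced expression of the longest element. Her thesis \cite{Lud24} gives a version for the partial flag varieties of $GL_n$. More recently Rietsch \cite{Rie25a, Rie25b} has developed the resulting tropical parametrisation and extended it to infinite Toeplitz matrices.

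The proofs of Judd and L\"udenbach rest on Givental-type quivers, which are particular to type $A$. For a general positive Laurent polynomial, Judd and Rietsch \cite{JR} construct the tropical critical point recursively from the monomials. We are not aware of a description in terms of the root system for general groups. In this paper we give one, for every group and every parabolic subgroup, and we compute the leading coefficients as well as the valuations.

Let $G$ be a connected reductive group with positive roots $R_+$ and simple roots $\alpha_i$, $i\in I$. Let $\y_i(a)=\exp(af_i)$, and let $F$ be a principal nilpotent element which is a positive combination of the $f_i$. We call an element $u$ of the lower unipotent group $U_-$ \emph{Toeplitz} if $\Ad(u)F=F$. For $J\subseteq I$ we write $L_J$ for the standard Levi subgroup, $R_J$ for its roots and $w_J$ for its longest Weyl group element, and we set
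$$R_+^J=R_+\setminus R_J,\qquad w^J=w_Jw_0.$$
Throughout, $S$ denotes a proper subset of $I$. The full flag variety corresponds to $S=\emptyset$.

\begin{defn}\label{def ideal}
An \emph{ideal filling} of $R_+^S$ is a collection of real numbers $(\mu_\beta)_{\beta\in R_+^S}$ which, when extended by $-\infty$ to the other positive roots, satisfies
$$\mu_{\alpha+\beta}=\max\{\mu_\alpha,\mu_\beta\}\quad\text{whenever }\alpha,\beta,\alpha+\beta\in R_+.$$
\end{defn}

Equivalently (see Section \ref{subsec fillings}), there are a unique \emph{chain} $S=J_0\subsetneq J_1\subsetneq\dots\subsetneq J_r=I$ and unique \emph{levels} $c_1<\dots<c_r$ such that $\mu_\beta=c_p$ on $R_+^{J_{p-1}}\cap R_{J_p}$. Let $\K_{>0}$ be the set of generalised Puiseux series with positive leading coefficient, and let $\Val$ denote the leading exponent.

\begin{thm}\label{thm main}
Let $\ii=(i_1,\dots,i_l)$ be any reduced expression for $w^S$, so that the roots $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$ enumerate $R_+^S$. Suppose that $m_\beta\in\K_{>0}$ and that
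$$u=\y_{i_1}\big(m_{\beta_1}^{-1}\big)\cdots\y_{i_l}\big(m_{\beta_l}^{-1}\big)$$
is Toeplitz.
\begin{enumerate}
\item The valuations $\mu_\beta=\Val(m_\beta)$ form an ideal filling of $R_+^S$. This filling depends only on $u$, and not on $\ii$.
\item Let $(J_p)$ be the chain of $\mu$. Take $\ii$ to be a concatenation of reduced expressions for $w_{J_0}w_{J_1},\dots,w_{J_{r-1}}w_{J_r}$, and let $u=v_1\cdots v_r$ be the corresponding factorisation. Then replacing each parameter of $v_p$ by its leading coefficient gives a real Toeplitz element $g_p$ of $L_{J_p}$.
\end{enumerate}
Conversely, every ideal filling arises in this way, and it does so with any prescribed real Toeplitz elements $g_p\in L_{J_p}$ in the totally positive cells of the $w_{J_{p-1}}w_{J_p}$. If the filling is rational then ordinary Puiseux series suffice.
\end{thm}

Every totally non-negative Toeplitz element other than the identity has the above form for some $S$ (Lemma \ref{lem Peterson}). For $G=GL_n$, $S=\emptyset$ and non-negative valuations, part 1 and its converse are the main theorem of \cite{Lud22}. To our knowledge part 2 is new even in that case. It says that, to leading order, the flag variety splits into the fibres of a tower of flag bundles. A counterpart in quantum cohomology is the filtration of Leung and Li \cite{LL}, which we do not use.

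The idea of the proof is to rescale $u$ so that it has a non-trivial limit at $t=0$. This limit is again Toeplitz, so it lies in one of a short list of Bruhat cells. The factors of $u$ which vanish in the limit belong to a Levi subgroup. Their product need not be Toeplitz, but it is Toeplitz to leading order at its own scale, and this is enough to continue inductively. The converse uses the parametrisation theorem of Lam and Rietsch \cite{LR}.

The paper is arranged as follows. Section \ref{sec mirror} fixes notation and recalls the superpotential. In Section \ref{sec coordinates} we set up ideal coordinates for general $G$ and collect what we need about Toeplitz elements. In Section \ref{sec tropical} we prove Theorem \ref{thm main}, and then apply it to tropical critical points (Corollary \ref{cor crit}) and to real Toeplitz elements (Corollary \ref{cor real}).

\section{Mirror symmetry for flag varieties of arbitrary type}\label{sec mirror}

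\subsection{Notation and definitions}

All our computations take place on the mirror side. We therefore write $G$ for the group containing the Toeplitz elements, and $G^\vee$ for the Langlands dual group whose flag varieties are being mirrored. The group $G$ is defined over $\C$, and we take points in extension fields as needed.

Fix opposite Borel subgroups $B=TU$ and $B_-=TU_-$, and Chevalley generators $e_i,f_i\in\mathfrak g$. Set $\mathbf x_i(a)=\exp(ae_i)$ and $\bar s_i=\mathbf x_i(-1)\y_i(1)\mathbf x_i(-1)$. Multiplying the $\bar s_i$ along a reduced expression gives a representative $\bar w$ of $w\in W$. We write $P_J=L_JN_J\supseteq B$ for the standard parabolic subgroup with unipotent radical $N_J$, and $W_J$ for the Weyl group of $L_J$. The half sum of the positive coroots is $\rho^\vee$.

Choose a non-degenerate invariant symmetric form on $\mathfrak g$ with $(e_i,f_i)>0$, and put
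$$F_i=\frac{f_i}{(e_i,f_i)},\qquad F=\sum_{i\in I}F_i,\qquad F_J=\sum_{j\in J}F_j.$$
An element of $L_J\cap U_-$ is \emph{Toeplitz in $L_J$} if it centralises $F_J$. Any other positive combination of the $f_i$ is conjugate to $F$ by a positive real element of $T$. This conjugation multiplies each parameter by a positive constant, so Theorem \ref{thm main} is insensitive to the choice.

We use two standard facts about $w^J$.
\begin{itemize}
\item[(W1)] It is the unique shortest element of $W_Jw^J$, and $R_+^J$ is the set of positive roots made negative by $(w^J)^{-1}$. For $S\subseteq J$ we have $w^S=(w_Sw_J)w^J$, and the lengths add.
\item[(W2)] For $j\in J$ the root $(w^J)^{-1}\alpha_j$ is a simple root $\alpha_k$. Moreover $\Ad(\bar w^J)$ sends $e_k,f_k$ to $e_j,f_j$, and hence $F_k$ to $F_j$.
\end{itemize}
Finally, let
$$\HH=\mathfrak b\oplus\bigoplus_{i\in I}\C f_i$$
be the sum of the weight spaces of height at least $-1$. It is stable under $B$, and the action of $U$ does not change the coefficients of the $f_i$.

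\subsection{Landau-Ginzburg models}

Let $\chi$ be the additive character of $U$ with $\chi(\mathbf x_i(a))=a$, so that its differential is $(F,\cdot)$. Let $T^S=\{d\in T\mid\alpha_j(d)=1\text{ for }j\in S\}$. Rietsch's mirror \cite{Rie08} to $G^\vee/P_S^\vee$ is the pair
$$Z^S=B_-\cap U\,T^S\bar w^S U,\qquad \mathcal W(u_1d\bar w^Su_2)=\chi(u_1)+\chi(u_2).$$
The superpotential $\mathcal W$ is well defined by (W2). For any $w\in W$, $d\in T$ and $g\in Ud\bar wU$ we write $\hw(g)=d$, and we denote by $\mathcal W_d$ the restriction of $\mathcal W$ to the fibre $\hw=d$ of $Z^S$. The next lemma is the non-equivariant description of the critical points in \cite[Theorem 4.1]{Rie08}. We include a proof in our conventions.

\begin{lem}[Rietsch]\label{lem crit}
A point $b\in Z^S$ with $\hw(b)=d$ is critical for $\mathcal W_d$ if and only if $\Ad(b)F=F$.
\end{lem}

\begin{proof}
After right translation, the tangent space to $Ud\bar w^SU$ at $b$ is $\mathfrak u+\Ad(b)\mathfrak u$. On this space the differential of $\mathcal W$ is $Y+\Ad(b)Y'\mapsto(F,Y+Y')$. The double coset meets $B_-$ transversally, so $b$ is critical exactly when this functional extends to a functional on $\mathfrak g$ vanishing on $\mathfrak b_-$.

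Since $\mathfrak g=\mathfrak u\oplus\mathfrak b_-$, the only candidate is $(F,\cdot)$. It is an extension exactly when $\Ad(b^{-1})F-F$ is orthogonal to $\mathfrak u$. This element lies in $\mathfrak u_-$, so the condition is that it vanishes.
\end{proof}

\section{The ideal coordinates}\label{sec coordinates}

\subsection{Factorisations into simple root subgroups}

Let $\ii=(i_1,\dots,i_l)$ be a reduced expression for $w$, with roots $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$, and write $\y_\ii(a)=\y_{i_1}(a_1)\cdots\y_{i_l}(a_l)$. We call the $a_k$ the \emph{parameters}. Following \cite{Lud22}, we call their inverses $m_{\beta_k}=a_k^{-1}$ the \emph{ideal coordinates}. We recall the following facts, for which see \cite{Lus, BZ}.
\begin{itemize}
\item[(F1)] The map $\y_\ii$ is injective on tuples with non-zero entries. For such a tuple,
\begin{equation}\label{eqn hw}
\y_\ii(a)=n\,d\,\bar w\,n',\qquad d=\prod_k\beta_k^\vee(m_{\beta_k}),
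\end{equation}
where $n\in U\cap\bar wU_-\bar w^{-1}$ and $n'\in U$ are regular functions of $a\in(\C^*)^l$.
\item[(F2)] For an arbitrary tuple, $\y_\ii(a)\in B\bar zB$, where $z$ has a reduced expression which is a subword of $(i_k\mid a_k\ne0)$.
\item[(F3)] If $\ii'$ is another reduced expression for $w$, then $\y_\ii(a)=\y_{\ii'}(a')$, where the $a'_k$ are subtraction-free rational functions of $a$.
\item[(F4)] The sum $\sum_ka_k$ depends only on the element $\y_\ii(a)$.
\end{itemize}
The formula for $d$ follows from $\y_i(a)=\mathbf x_i(a^{-1})\,\alpha_i^\vee(a^{-1})\bar s_i\,\mathbf x_i(a^{-1})$ by multiplying Bruhat cells.

By (F3), for a positive semifield $\Bbbk_{>0}$ such as $\R_{>0}$ or $\K_{>0}$, the \emph{totally positive cell} $U_-^w(\Bbbk_{>0})=\y_\ii(\Bbbk_{>0}^l)$ does not depend on $\ii$. The totally non-negative part of $U_-$ is the union of these cells.

For $w=w^S$ we define the \emph{ideal chart} on $Z^S$ by
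\begin{equation}\label{eqn chart}
\psi_\ii(d,m)=\y_\ii(m^{-1})\,t_R,\qquad t_R=(w^S)^{-1}\Big(d\prod_{\beta\in R_+^S}\beta^\vee(m_\beta)^{-1}\Big),\qquad d\in T^S.
\end{equation}
By \eqref{eqn hw} we have $\hw(\psi_\ii(d,m))=d$. For $GL_n$ and $S=\emptyset$ this is the chart of \cite{Lud22}.

\begin{ex}[Type $C_2$]\label{ex C2}
We realise $Sp_4$ in $SL_4$ with $f_1=E_{21}+E_{43}$ and $f_2=E_{32}$, and for simplicity take $F=f_1+f_2$. For $\ii=(1,2,1,2)$ the roots are $\alpha_1$, $2\alpha_1+\alpha_2$, $\alpha_1+\alpha_2$, $\alpha_2$. The matrix $\y_\ii(a)$ is Toeplitz when
$$a_1+a_3=a_2+a_4,\qquad a_2a_3=a_1(a_2+a_4)+a_3a_4.$$
The positive solutions are
$$a_2=a_1+\sqrt{a_1^2+a_4^2},\qquad a_3=a_4+\sqrt{a_1^2+a_4^2}.$$
Thus both non-simple roots receive the valuation $\max\{\mu_{\alpha_1},\mu_{\alpha_2}\}$. If $a_1\to0$ and $a_4\to1$, then the last three factors tend to the Toeplitz element $\y_2(1)\y_1(2)\y_2(1)$, as in part 2 of Theorem \ref{thm main}.
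\end{ex}

\subsection{Toeplitz elements}

The following lemma is due to Peterson (see \cite[Section 6]{LR}). It holds over any extension field of $\C$.

\begin{lem}[Peterson]\label{lem Peterson}
If $u\in B\bar wB$ is Toeplitz, then $w=w^J$ for some $J\subseteq I$, and $\hw(u)\in T^J$.
\end{lem}

\begin{proof}
Write $u=nd\bar wn'$ with $n,n'\in U$. Then
\begin{equation}\label{eqn Pet}
\Ad(n^{-1})F=\Ad(d\bar w)\Ad(n')F.
\end{equation}
Every $f_i$ occurs on the left, while $\Ad(n')F$ lies in $\HH$. So each $w^{-1}\alpha_i$ is either negative or simple. Let $J$ be the set of $i$ for which it is simple.

For $j\in J$ the root $w^{-1}w_J\alpha_j$ is negative. For $i\notin J$, the root $w^{-1}w_J\alpha_i$ differs from $w^{-1}\alpha_i$ by a combination of the simple roots $w^{-1}\alpha_j$, $j\in J$. The negative root $w^{-1}\alpha_i$ is not in their span, so $w^{-1}w_J\alpha_i$ is negative too. Hence $w^{-1}w_J=w_0$.

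Comparing the coefficients of $F_j$ in \eqref{eqn Pet} and using (W2) gives $\alpha_j(d)=1$ for $j\in J$.
\end{proof}

Let $\Bbbk\supseteq\R$ be a real closed field and let $S\subsetneq J\subseteq I$. We write $X^S_J(\Bbbk)$ for the set of elements of $U_-^{w_Sw_J}(\Bbbk_{>0})$ which are Toeplitz in $L_J$, and we set
$$A^S_J(\Bbbk)=T^S\cap\Big\{\prod_{j\in J}\alpha_j^\vee(z_j)\ \Big|\ z_j\in\Bbbk_{>0}\Big\}.$$

Let $\Delta_i(u)$ be the coefficient of the lowest weight vector $\bar w_0v$ in $uv$, where $v$ is a highest weight vector in the fundamental representation with lowest weight $-\omega_i$ (of the simply connected cover of the derived group). Lam and Rietsch \cite[Theorem 7.3]{LR} prove that $(\Delta_i)_{i\in I}$ maps the real totally non-negative Toeplitz elements bijectively onto $\R_{\ge0}^I$. They treat simple groups, and the general case is a product. We use their result in the following form.

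\begin{prop}[Lam--Rietsch]\label{prop LR}
The map $\hw:X^S_J(\Bbbk)\to A^S_J(\Bbbk)$ is a bijection.
\end{prop}

\begin{proof}
Replacing $G$ by $L_J$, we may assume $J=I$. First let $\Bbbk=\R$. By Lemma \ref{lem Peterson} the totally non-negative Toeplitz elements other than the identity form the union of the $X^S_I(\R)$, and $\hw$ maps $X^S_I(\R)$ into $A^S_I(\R)$.

If $u\in X^S_I(\R)$ and $\hw(u)=\prod\alpha_i^\vee(z_i)$, then \eqref{eqn hw} gives $\Delta_i(u)=0$ for $i\in S$ and $\Delta_i(u)=z_i^{-1}$ for $i\notin S$. The Cartan matrix of $S$ is invertible, so the $z_i$ with $i\notin S$ are free coordinates on $A^S_I(\R)$. The claim for $\R$ now follows from the theorem just quoted.

In terms of the parameters $a_k$ and the $z_i$, the claim is a first-order statement about ordered fields, with real coefficients. By the Tarski--Seidenberg principle \cite{BCR} it holds over $\Bbbk$.
\end{proof}

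\section{The tropical viewpoint}\label{sec tropical}

\subsection{Valuations and rescaling}

Let $\K$ be the field of generalised Puiseux series. Its elements are series $\sum_kz_kt^{\nu_k}$ with complex coefficients and a sequence of real exponents which is finite or increases to infinity. This field is algebraically closed \cite{Mar}, so the subfield $\K_\R$ of series with real coefficients is real closed. So is the field of ordinary real Puiseux series. On $\K_{>0}$ the valuation turns sums into minima.

Let $\OO$ and $\mathfrak m$ consist of the series of non-negative and positive valuation respectively. We write $x(0)$ for the reduction modulo $\mathfrak m$ of a point $x$ of $G$ or $\mathfrak g$ defined over $\OO$. For $\lambda\in X_*(T)\otimes\R$ we define $t^\lambda\in T(\K)$ by $\gamma(t^\lambda)=t^{\langle\gamma,\lambda\rangle}$ for all characters $\gamma$.

For $c\in\R$ let $\theta_c$ be conjugation by $t^{-c\rho^\vee}$. It multiplies weight vectors of height $h$ in $\mathfrak g$ by $t^{-ch}$. In particular it multiplies every parameter of $\y_\ii(a)$ by $t^c$.

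The \emph{level} of $u\in U_-^w(\K_{>0})$, for $w\neq e$, is the largest valuation of its ideal coordinates. It equals $-\Val(\sum a_k)$, so by (F4) it is independent of $\ii$. If $u$ has level $c$, then $\theta_c(u)$ has level $0$ and all its parameters lie in $\OO$.

We say that $u$ is \emph{pure} if all its ideal coordinates have the same valuation $c$. In this case we set $\lt(u)=\theta_c(u)(0)$, the element obtained by replacing each parameter by its leading coefficient. Purity is independent of $\ii$, by (F3) applied to $\theta_c(u)$.

\subsection{Ideal fillings}\label{subsec fillings}

Every non-simple positive root is the sum of a positive root and a simple root. By induction on height, the condition in Definition \ref{def ideal} is therefore equivalent to
\begin{equation}\label{eqn support}
\mu_\beta=\max\{\mu_{\alpha_i}\mid i\in\supp(\beta)\setminus S\}.
\end{equation}
The levels $c_1<\dots<c_r$ are the distinct values of $\mu$, and the chain is given by $J_p=S\cup\{i\notin S\mid\mu_{\alpha_i}\le c_p\}$. Conversely, any chain and any levels define an ideal filling.

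The \emph{weight} of a filling is $\sum_\beta\mu_\beta\beta^\vee$. Let $\mathfrak a^S$ be the subspace of the real span of the coroots on which the $\alpha_j$, $j\in S$, vanish, and put
$$\kappa_J=\sum_{\beta\in R_+^J}\beta^\vee.$$
This is the anticanonical weight of $G^\vee/P_J^\vee$. In type $A$ these weights appear in Judd's study of integrality \cite{Judd}.

\begin{prop}\label{prop weight}
Each $\lambda\in\mathfrak a^S$ is the weight of exactly one ideal filling of $R_+^S$. Its chain and levels are found as follows. Start from $J_0=S$ and $\lambda_0=\lambda$. While $J_{p-1}\ne I$, set
$$n_p=\min_{i\notin J_{p-1}}\frac{\langle\alpha_i,\lambda_{p-1}\rangle}{\langle\alpha_i,\kappa_{J_{p-1}}\rangle},\qquad\lambda_p=\lambda_{p-1}-n_p\kappa_{J_{p-1}},\qquad J_p=\{i\in I\mid\langle\alpha_i,\lambda_p\rangle=0\}.$$
Then $c_p=n_1+\dots+n_p$. The filling is non-negative if and only if $\lambda$ is dominant.
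\end{prop}

\begin{proof}
The filling with chain $(J_p)$ and levels $(c_p)$ has weight
\begin{equation}\label{eqn chain}
\sum_{p=1}^rn_p\kappa_{J_{p-1}},\qquad n_1=c_1,\quad n_p=c_p-c_{p-1}>0\ \text{ for }p\ge2.
\end{equation}
Now $\kappa_J$ is $2\rho^\vee$ minus the sum of the positive coroots of $L_J$. Hence $\langle\alpha_i,\kappa_J\rangle$ is zero for $i\in J$ and at least $2$ otherwise.

It follows that the part of \eqref{eqn chain} after the $p$-th term pairs to zero with $\alpha_i$ for $i\in J_p$, and positively with the other simple roots. This forces $n_p$ and $J_p$ to be given by the recursion, which proves uniqueness.

Conversely, the recursion produces a strictly increasing chain. Each $\lambda_p$ with $p\geq1$ pairs positively with the simple roots outside $J_p$, so $n_p>0$ for $p\ge2$. It stops with $\lambda_r=0$, giving an expression \eqref{eqn chain} for $\lambda$. Finally, $c_1\geq0$ exactly when $\lambda$ is dominant.
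\end{proof}

\begin{ex}[Type $D_4$]
Let $S=\emptyset$, give the central node the label $2$, and record weights by their pairings with the simple roots. For $\lambda=(5,2,9,15)$ the recursion gives
$$\lambda=(2,2,2,2)+(3,0,3,3)+(0,0,4,4)+(0,0,0,6)=\kappa_\emptyset+\kappa_{\{2\}}+\kappa_{\{1,2\}}+\kappa_{\{1,2,3\}}.$$
The filling takes the value $1$ on $\alpha_2$, and $2$ on $\alpha_1$ and $\alpha_1+\alpha_2$. It takes the value $3$ on the three roots involving $\alpha_3$ but not $\alpha_4$, and $4$ on the six roots involving $\alpha_4$.
\end{ex}

\subsection{Separating the levels}

We now come to the main step. For the induction we need to weaken the Toeplitz condition.

\begin{defn}
An element $u\in U_-^{w^S}(\K_{>0})$ of level $c$ is \emph{almost Toeplitz} if there exist $Y,Y'\in\HH\otimes\OO$ such that
$$\Ad(\theta_c(u))\,Y=Y',\qquad Y(0)=Y'(0)=F.$$
\end{defn}

This property is unchanged by rescaling $u$. Since $\theta_c$ multiplies $F$ by a scalar, Toeplitz elements are almost Toeplitz, with $Y=Y'=F$.

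\begin{prop}\label{prop separate}
Let $u\in U_-^{w^S}(\K_{>0})$ be almost Toeplitz. Then there are a chain $S=J_0\subsetneq\dots\subsetneq J_r=I$, numbers $c_1<\dots<c_r$ and a factorisation
$$u=v_1\cdots v_r,\qquad v_p\in U_-^{w_{J_{p-1}}w_{J_p}}(\K_{>0}),$$
such that $v_p$ is pure of level $c_p$ and $\lt(v_p)\in X^{J_{p-1}}_{J_p}(\R)$.
\end{prop}

We deduce this from a lemma which removes the top level.

\begin{lem}\label{lem descent}
Let $u\in U_-^{w^S}(\K_{>0})$ be almost Toeplitz of level $0$. Then there are a set $J$ with $S\subseteq J\subsetneq I$ and a factorisation $u=u'v$, with $u'\in U_-^{w_Sw_J}(\K_{>0})$ and $v\in U_-^{w^J}(\K_{>0})$, such that:
\begin{enumerate}
\item $v$ is pure of level $0$, and $\lt(v)=u(0)$ is Toeplitz;
\item if $J\ne S$, then $u'$ has negative level and is almost Toeplitz in $L_J$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop separate}]
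We use induction on $|I|$. Let $c$ be the level of $u$, and write $\theta_c(u)=u'v$ as in Lemma \ref{lem descent}. The last factor is $\theta_{-c}(v)$, of level $c$. If $J=S$ then $u'=1$ and we are done. Otherwise $\theta_{-c}(u')$ is almost Toeplitz in $L_J$ and has level less than $c$. The inductive hypothesis for $L_J$ supplies the remaining factors.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem descent}]
Take $Y,Y'\in\HH\otimes\OO$ with $\Ad(u)Y=Y'$ and $Y(0)=Y'(0)=F$.

\medskip\noindent\textbf{The limit at $t=0$.}
The parameters of $u$ lie in $\OO$, and their reductions are non-negative real numbers, not all zero. By (F4) we have $u(0)\ne1$. Reducing $\Ad(u)Y=Y'$ shows that $u(0)$ is Toeplitz. So by Lemma \ref{lem Peterson}, $u(0)\in B\bar w^JB$ for some $J$, and $J\ne I$ because $B\cap U_-=\{1\}$. By (F2) we have $w^J\le w^S$ in the Bruhat order. Hence $w_S\le w_J$, that is, $S\subseteq J$.

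Using (W1) and (F3), we factorise $u=u'v$ along a reduced expression for $w_Sw_J$ followed by one for $w^J$. All the parameters again lie in $\OO$, and $u'\in L_J(\OO)$.

Suppose that some parameter of $v$ lies in $\mathfrak m$. By (F2), $v(0)\in B\bar zB$ with $z$ shorter than $w^J$. Then $u(0)\in P_J\bar zB$, so $w^J\in W_Jz$, which contradicts (W1). Thus $v$ is pure of level $0$, and $v(0)\in B\bar w^JB$.

Next, $u'(0)\in B\bar xB$ for some $x\in W_J$. The lengths of $x$ and $w^J$ add, so $u(0)$ lies in the Bruhat cell of $xw^J$. This gives $x=e$, and so $u'(0)=1$. By (F4) and positivity, every parameter of $u'$ lies in $\mathfrak m$. We have proved part 1, and that $u'$ has negative level if $J\ne S$.

\medskip\noindent\textbf{An equation in the Levi subgroup.}
Assume that $J\ne S$. The parameters of $v$ are units of $\OO$, so (F1) and (W1) give
$$v=n\,d\,\bar w^Jn',\qquad n\in N_J(\OO),\quad d\in T(\OO),\quad n'\in U(\OO).$$
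As $L_J$ normalises $N_J$, the element $n''=u'nu'^{-1}$ lies in $N_J(\OO)$. We have $u=n''u'd\bar w^Jn'$, and therefore
$$\Ad(u')\,\Ad(d\bar w^Jn')\,Y=\Ad(n'')^{-1}Y'.$$
Let $\pi:\mathfrak g\to\mathfrak l_J$ be the projection along the root spaces not in $R_J$. It is $L_J$-equivariant, so
\begin{equation}\label{eqn Levi}
\Ad(u')Y_1=Y_1',\qquad\text{where}\quad Y_1=\pi\big(\Ad(d\bar w^Jn')Y\big),\quad Y_1'=\pi\big(\Ad(n'')^{-1}Y'\big).
\end{equation}

We claim that $Y_1$ and $Y_1'$ both lie in $(\HH\cap\mathfrak l_J)\otimes\OO$. For $Y_1'$ this holds because $n''\in U(\OO)$. For $Y_1$, we have $\Ad(n')Y\in\HH\otimes\OO$, and by (W2) the element $(w^J)^{-1}$ preserves the height of every root in $R_J$. Hence $Y_1$ has no component of height less than $-1$, which proves the claim.

For $j\in J$, the coefficient of $F_j$ in $Y_1'$ is the same as in $Y'$, so it lies in $1+\mathfrak m$. Since $u'(0)=1$, equation \eqref{eqn Levi} gives $Y_1(0)=Y_1'(0)$. So the coefficient of $F_j$ in $Y_1$ lies in $1+\mathfrak m$ as well.

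\medskip\noindent\textbf{Rescaling.}
Let $c<0$ be the level of $u'$, and put $Y_2=t^{-c}\theta_c(Y_1)$ and $Y_2'=t^{-c}\theta_c(Y_1')$. By \eqref{eqn Levi} we have $\Ad(\theta_c(u'))Y_2=Y_2'$.

The operator $t^{-c}\theta_c$ multiplies the component of height $h$ by $t^{-c(h+1)}$. This factor is $1$ for $h=-1$ and lies in $\mathfrak m$ for $h\ge0$. Hence $Y_2,Y_2'\in(\HH\cap\mathfrak l_J)\otimes\OO$ and $Y_2(0)=Y_2'(0)=F_J$. Thus $u'$ is almost Toeplitz in $L_J$.
\end{proof}

\subsection{Changing the reduced expression}

Proposition \ref{prop separate} computes the valuations for reduced expressions which are adapted to the chain. We now pass to arbitrary ones. For braid moves of length three, the next result is the observation made in \cite{Lud22}. Our proof treats all lengths at once.

\begin{prop}\label{prop braid}
Let $u\in U_-^{w^S}(\K_{>0})$. If the valuations of the ideal coordinates of $u$ form an ideal filling for one reduced expression, then they form the same filling for every reduced expression.
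\end{prop}

\begin{lem}\label{lem rank two}
Let $s_is_j$ have order $h\ge2$, and suppose that
$$\y_i(a_1)\y_j(a_2)\cdots=\y_j(a_1')\y_i(a_2')\cdots,$$
with $h$ factors on each side and all parameters in $\K_{>0}$. If the valuations of the $a_k$ are $(\nu,0,\dots,0)$ or $(0,\dots,0,\nu)$ with $\nu\ge0$, then those of the $a_k'$ form the reversed sequence.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop braid}]
It is enough to consider one braid move. The roots at the affected positions begin with some $\gamma$ and end with some $\delta$. Those in between are combinations of $\gamma$ and $\delta$ with strictly positive coefficients, and the move reverses the order of all these roots.

By \eqref{eqn support}, each intermediate root has the value $c=\max\{\mu_\gamma,\mu_\delta\}$. After applying $\theta_c$, the affected parameters therefore satisfy the hypothesis of Lemma \ref{lem rank two}. Their valuations are reversed along with the roots, so each $\mu_\beta$ is unchanged.
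\end{proof}

\begin{proof}[Proof of Lemma \ref{lem rank two}]
There is an anti-automorphism of $U_-$ fixing every $\y_i(a)$, so it suffices to treat $(\nu,0,\dots,0)$. If $\nu=0$ the claim follows from (F3).

Let $\nu>0$ and call the product $g$. It has level $0$, so all the $a_k'$ lie in $\OO$. The left hand side shows that $g(0)\in B\bar zB$, where $z=s_js_i\cdots$ has $h-1$ factors. This element has only one reduced expression. That expression occurs in the word $(j,i,\dots)$ of length $h$ only as the first $h-1$ letters. So by (F2), $a_1',\dots,a_{h-1}'$ are units.

Now compute the valuation of $\hw(g)$ from both sides, using \eqref{eqn hw}. The first root on the left and the last root on the right are both $\alpha_i$. We obtain $\nu\alpha_i^\vee=\Val(a_h')\alpha_i^\vee$, as required.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thm main}]
Let $u\in U_-^{w^S}(\K_{>0})$ be Toeplitz, and write $u=v_1\cdots v_r$ as in Proposition \ref{prop separate}. Concatenate reduced expressions for the factors. The letters preceding $v_p$ multiply to $x_p=w_Sw_{J_{p-1}}$, which lies in $W_{J_{p-1}}$ and so preserves the set $R_+^{J_{p-1}}\cap R_{J_p}$. By (W1) for $L_{J_p}$, this is therefore the set of roots labelling the parameters of $v_p$.

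Thus for this reduced expression the valuations form the ideal filling with chain $(J_p)$ and levels $(c_p)$. Proposition \ref{prop braid} now gives part 1. Part 2 follows from Proposition \ref{prop separate}, with $g_p=\lt(v_p)$.

Before turning to the converse we compute the leading term of $\hw(u)$. By \eqref{eqn hw} we have $\hw(u)=\prod_px_p(\hw(v_p))$. The leading coefficient of $\hw(v_p)$ is $\hw(g_p)$, which lies in $A_p:=A^{J_{p-1}}_{J_p}(\R)$ and is therefore fixed by $x_p$. Hence
\begin{equation}\label{eqn leading}
\hw(u)\ \text{ has valuation }\ \sum_\beta\mu_\beta\beta^\vee\ \text{ and leading coefficient }\ \prod_p\hw(g_p).
\end{equation}
The Lie algebra of $A_p$ is the orthogonal complement of the coroots of $L_{J_{p-1}}$ in the real span of the coroots of $L_{J_p}$. It follows that
\begin{equation}\label{eqn product}
A^S_I(\R)=A_1\times\dots\times A_r.
\end{equation}

Now let $\mu'$ be any ideal filling, with chain $(J_p)$ and weight $\lambda\in\mathfrak a^S$. Choose any $g_p'\in X^{J_{p-1}}_{J_p}(\R)$; these sets are non-empty by Proposition \ref{prop LR}. The same proposition over $\K_\R$ gives a Toeplitz element $u\in X^S_I(\K_\R)$ with
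$$\hw(u)=t^\lambda\prod_p\hw(g_p').$$
By \eqref{eqn leading} the filling of $u$ has weight $\lambda$, so it equals $\mu'$ by Proposition \ref{prop weight}. By \eqref{eqn leading} and \eqref{eqn product} we then have $\hw(g_p)=\hw(g_p')$ for every $p$. Proposition \ref{prop LR} over $\R$ gives $g_p=g_p'$.

If $\mu'$ is rational then so is $\lambda$, and we may replace $\K_\R$ by the field of ordinary real Puiseux series.
\end{proof}

\begin{rem}
Parts 1 and 2 hold for all almost Toeplitz elements, with the same proof. This covers the equivariant equation $\Ad(b)(F+H)=F+H$ for small $H\in\mathfrak t\otimes\K$. Indeed, let $b=u\tau$ be a solution with $\tau\in T(\K)$ and $u\in U_-^{w^S}(\K_{>0})$ of level $c$, and suppose that $t^{-c}H\in\mathfrak t\otimes\mathfrak m$. Then $\Ad(\theta_c(u))$ sends $Y=\Ad(\tau)F+t^{-c}H$ to $Y'=F+t^{-c}H$. So $Y$ is defined over $\OO$, and $Y(0)$ lies in $\HH\cap(F+[\mathfrak u_-,\mathfrak u_-])=\{F\}$. Hence $u$ is almost Toeplitz.
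\end{rem}

\subsection{Tropical critical points and real estimates}

Let $\lambda\in X_*(T)\otimes\R$ satisfy $\langle\alpha_j,\lambda\rangle=0$ for $j\in S$. Write $\lambda=\ell+\lambda'$, where $\ell$ is central and $\lambda'\in\mathfrak a^S$. A critical point of $\mathcal W_{t^\lambda}$ is \emph{positive} if it has the form $\psi_\ii(t^\lambda,m)$ with all $m_\beta\in\K_{>0}$.

\begin{cor}\label{cor crit}
The superpotential $\mathcal W_{t^\lambda}$ of $G^\vee/P_S^\vee$ has a positive critical point, and any such point has the following properties.
\begin{enumerate}
\item Its weight $t_R$ equals $t^\ell$.
\item In every ideal chart, its valuation is the ideal filling of weight $\lambda'$ given by Proposition \ref{prop weight}. In particular the tropical critical point is integral if and only if $n_1,\dots,n_r\in\mathbb Z$.
\item Its leading term $g_p$ is the positive critical point in the fibre over $d=1$ of the superpotential of $L_{J_p}^\vee/(L_{J_p}^\vee\cap P^\vee_{J_{p-1}})$.
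\end{enumerate}
\end{cor}

\begin{proof}
Write $\psi_\ii(t^\lambda,m)=ut_R$ as in \eqref{eqn chart}. By Lemma \ref{lem crit}, and by comparing the coefficients of the $f_i$, this point is critical exactly when $t_R$ is central and $u$ is Toeplitz. In that case $t^\lambda=\hw(u)t_R$.

The elements $t_R$ and $t^\ell$ then agree on the roots and on the characters which vanish on the coroots. These generate a subgroup of finite index in $X^*(T)$. All characters take values in the torsion-free group $\K_{>0}$ on both elements, so $t_R=t^\ell$.

The positive critical points are thus the points $ut^\ell$, where $u\in U_-^{w^S}(\K_{>0})$ is Toeplitz and $\hw(u)=t^{\lambda'}$. One exists by Proposition \ref{prop LR}. Part 2 follows from Theorem \ref{thm main} and \eqref{eqn leading}. By \eqref{eqn leading} and \eqref{eqn product} we have $\hw(g_p)=1$, and Lemma \ref{lem crit} for $L_{J_p}$ gives part 3.
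\end{proof}

We end with a form of the theorem which does not involve Puiseux series.

\begin{cor}\label{cor real}
There is a constant $C$, depending only on $G$ and $F$, with the following property. Let $u\in U_-^{w^S}(\R_{>0})$ be Toeplitz, and let $m$ and $m'$ be its ideal coordinates for any two reduced expressions. Then for all $\beta\in R_+^S$,
$$C^{-1}\le\frac{m_\beta}{\min\{m'_{\alpha_i}\mid i\in\supp(\beta)\setminus S\}}\le C.$$
\end{cor}

\begin{proof}
There are finitely many choices of $S$, of $\beta$ and of the two reduced expressions. If the claim fails then, for one fixed choice, the following statement holds over $\R$: for every $C>0$ there is a Toeplitz element with positive parameters which violates the bounds.

This is a first-order statement, so it also holds over $\K_\R$. Taking $C=t^{-1}$ gives a Toeplitz element for which the quotient has non-zero valuation. This contradicts Theorem \ref{thm main} and \eqref{eqn support}.
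\end{proof}

\end{document}
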